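\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tD}{\tilde D}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\begin{center}
{\Large\bf WEYL DETERMINANTS IN CURVED SPACE\\[4pt] OF ARBITRARY EVEN DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf\large Abstract.}
\medskip
\noindent
We extend from $d=2$ to every $d=2n$ the $\zeta$-function construction of the Weyl determinant in a gravitational background. On a closed spin manifold, with any gauge bundle, we express it as the determinant of one second order operator times an explicit local factor. The result is holomorphic in the complexified fields and has the consistent anomalies. The operator contains a reference background, which affects only a constant phase. Then we ask whether the reference can be avoided. In every dimension we find a finite product of determinants, built from the vielbein alone, with the consistent Lorentz anomaly and the correct modulus. The effective action itself is more constrained: we prove that for a chiral multiplet it has a representation of this kind if and only if $d$ is a multiple of four or the numbers of left-handed and right-handed components are equal. This condition is independent of anomaly cancellation.

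\section{Introduction}

The quantization of a chiral fermion does not in general respect all the symmetries of its action. In a gravitational field the loss can be placed either in the diffeomorphisms or in the local rotations of the frame \cite{AGW,BZ}. Its form is fixed by the Wess--Zumino condition and by the index theorem. An anomaly, however, is only the variation of a functional. The functional itself, the Weyl determinant, is harder to define, because the Weyl operator maps one space into another and has no eigenvalues.

Several indirect constructions are known. Leutwyler and Mallik integrate a regularized current \cite{LM}. Alvarez-Gaum\'e, Della Pietra and Della Pietra compare the Weyl operator with a fixed one, and express the phase by an $\eta$-invariant in one more dimension \cite{ADD}. Bismut and Freed describe the determinant as a section of a line bundle with connection \cite{BF}. The recent formulations \cite{WY,W26} also use an additional dimension.

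The direct approach is to multiply the Weyl operator by a partner of opposite chirality and to take the $\zeta$-function determinant of the product. For gauge fields in flat space the partner can be free; see \cite{Sal} for a refinement and further references. With gravity a free partner requires a reference metric. This device is familiar in perturbation theory \cite{AGW,AM}, but it breaks general covariance. Griguolo \cite{G1} proposed to build the partner from the vielbein alone, and to select it by the behaviour of the determinant under complexified frame rotations. He solved the problem for $d=2$, later also with non-abelian gauge fields \cite{G2}, and left open both higher dimensions and non-trivial bundles. The related results known to us are again two dimensional: Kim studied $\zeta$-determinants depending on two nearby conformal structures \cite{Kim}, and Caminiti and Herderschee discussed the lack of a spectral cut for $\bar\partial$ on the torus \cite{CH}.

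In this paper we treat all even dimensions. After recalling the properties of the chiral current (Sect.~2) we obtain three results.
\begin{enumerate}
\item For any two Riemannian metrics and gauge fields, the $\zeta$-determinant of the product of the corresponding Weyl operators of opposite chirality factorizes, up to an explicit local term. This gives the Weyl determinant on any closed spin manifold, as a holomorphic function of the complexified fields (Sect.~3).
\item On parallelizable manifolds the conditions imposed in \cite{G1} have, in every dimension, a solution made of determinants which contain only the vielbein (Sect.~4).
\item For $d=4k+2$ no finite product of such determinants, with any exponents and any counterterms, is the effective action of a multiplet with non-zero net chirality. In all the other cases a product exists (Sect.~5).
\end{enumerate}
The third result shows that the reference background of the first cannot be removed, and that anomaly and modulus do not characterize the effective action.

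The functional obtained in Sect.~3 is the one defined by the Bismut--Freed connection, and the comparison with a fixed operator is the idea of \cite{AGW,ADD}. What we add there is its exact $\zeta$-function representation. To our knowledge the second and third results have no earlier counterpart. The test backgrounds of Sect.~5 are suggested by the shear of a circle used by Golkar and Sethi to match global anomalies \cite{GS}, and by the computation of $\eta$-invariants of Heisenberg manifolds by Deninger and Singhof \cite{DS}. The standard facts about determinants that we use are stated in Appendix~A.

\section{Algebraic structure of the chiral current}

The content of this section is known in substance \cite{BZ,LM,BF,Fr}. We derive it in the precise form needed later.

\subsection{The Weyl operator}

Let $M$ be a closed connected spin manifold of dimension $d=2n$. We fix a principal $Spin(2n)$ bundle, with associated vector bundle $V\simeq TM$ and chiral spinor bundles $S_\pm$, and a hermitian gauge bundle $W$. A \emph{background} $b=(e,A)$ consists of an isomorphism $e:T^*M\to V$, with components $e_a^\mu$, and a unitary connection $A$ on $W$. The metric is $g^{\mu\nu}=e^\mu_ae^\nu_a$, and $\Omega$ is its torsion-free spin connection. The Weyl matrices satisfy
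\begin{equation}
\ts_a=\sigma_a^\dagger,\qquad \ts_a\sigma_b+\ts_b\sigma_a=\sigma_a\ts_b+\sigma_b\ts_a=2\delta_{ab}.
\end{equation}
We put
\begin{equation}
D=i\sigma_ae_a^\mu\nabla_\mu,\qquad \tD=i\ts_ae_a^\mu\nabla_\mu,\qquad \Delta=\tD D,\qquad\tilde\Delta=D\tD .
\end{equation}
Spinors are taken to be half-densities, so that the Hilbert spaces do not depend on $b$. The operators extend holomorphically to complex $e$ and $A$, and $\tD=D^\dagger$ when $b$ is real. We call $b$ \emph{regular} if it is real and $D$ is invertible. We assume that regular backgrounds exist, since otherwise the determinant vanishes identically.

Backgrounds will depend on finitely many parameters, forming a manifold $\cB$ with exterior derivative $\delta$. A functional, or a form on $\cB$, is \emph{local} if it is the integral over $M$ of a function of finitely many derivatives of the fields and of their variations at one point.

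\subsection{The covariant current}

Let $\Tr^Q(X)$ be the finite part of $\Tr(XQ^{-s})$ at $s=0$. On regular backgrounds the covariant current is the one-form
\begin{equation}
\theta=\Tr^\Delta(D^{-1}\delta D).
\end{equation}
By (\ref{weight}) a different regulator changes it by a local one-form. Its complex conjugate is $\bar\theta=\Tr^\Delta(\delta\tD\,\tD^{-1})$, so that (\ref{var}) gives
\begin{equation}\label{modulus}
\theta+\bar\theta=\delta\log\Det\Delta .
\end{equation}
An \emph{effective action} is a functional $\Gamma=-\log Z$ such that $\delta\log Z-\theta$ is local.

On $\cB\times M$ we consider the connections
\begin{equation}
\Omega+v,\qquad A+a,\qquad\text{with}\quad v=-\tfrac12\big[\delta e\,e^{-1}-(\delta e\,e^{-1})^T\big].
\end{equation}
The first is the Levi-Civita connection of the family. In the second $a$ is any one-form on $\cB$ with values in the infinitesimal gauge transformations. We denote the pair by $\mathbf A$ and its curvature by $\mathbf F$. Let $w=v+a$, acting on $S_\pm\otimes W$, and define
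\begin{equation}\label{thetaw}
\theta_w=\Tr^\Delta\big(D^{-1}(\delta D+[w,D])\big)=\theta-S(w),\qquad S(w)=\Tr^\Delta w-\Tr^{\tilde\Delta}w .
\end{equation}
By (\ref{heat}) the form $S(w)$ is local, and it is imaginary for real fields. The form $\theta_w$ represents the Bismut--Freed connection in the trivialization given by the canonical section. Their curvature theorem \cite{BF,Fr} states that
\begin{equation}\label{curv}
\delta\theta_w=2\pi i\int_MI(\mathbf F),\qquad I=[\hat A(V)\ch W]_{2n+2}.
\end{equation}
The orientation of $M$ is chosen so that the sign is the one displayed.

\subsection{The consistent current}

We fix background connections $\mathbf A^0=(\Omega^0,A^0)$ on $V$ and $W$, as is necessary for non-trivial bundles \cite{LSS}. For trivial bundles we take them to be zero. Let $\mathbf F_t$ be the curvature of $\mathbf A^0+t(\mathbf A-\mathbf A^0)$. The transgression form
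\begin{equation}
T=(n+1)\int_0^1dt\;I(\mathbf A-\mathbf A^0,\mathbf F_t^{\,n})
\end{equation}
obeys $(d+\delta)T=I(\mathbf F)$, because $I(\mathbf F^0)$ is a $(2n+2)$-form on $M$ and vanishes. We define
\begin{equation}\label{Theta}
\Theta=\theta+L,\qquad L=-S(w)-2\pi i\int_MT .
\end{equation}
The form $L$ is local, and imaginary for real fields. Hence (\ref{modulus}) and (\ref{curv}) give
\begin{equation}\label{closed}
\delta\Theta=0,\qquad \Theta+\bar\Theta=\delta\log\Det\Delta .
\end{equation}

The form $\Theta$ does not depend on $a$. Indeed the difference $G(a)=\Theta_a-\Theta_0$ is closed for every $a$, and $G(fa)=fG(a)$ for any function $f$ on $\cB$. So $\delta f\wedge G(a)=0$ for all $f$. Adding a parameter if necessary we have $\dim\cB\ge2$, and then $G(a)=0$.

\medskip\noindent
{\bf Frame rotations and gauge transformations.} Along an orbit we have $\delta D=[D,c]$, where the ghost $c$ is the Maurer--Cartan form. Its Lorentz part is $v$, and we choose $a$ equal to its gauge part. Then $\theta_w=0$ and $\mathbf A=(\Omega,A)+c$. The term of $T$ linear in $c$ is by definition the form $\omega^1_{2n}$ of the descent equations for $I$. Therefore
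\begin{equation}\label{anom}
\Theta\big|_{\rm orbit}=-2\pi i\int_M\omega^1_{2n}(\Omega,A;c),
\end{equation}
which is the consistent anomaly.

\medskip\noindent
{\bf Diffeomorphisms.} Suppose that $\Omega^0$ and $A^0$ are flat, as they are for trivial bundles. The horizontal lifts of vector fields then preserve $\mathbf A^0$ and form a Lie algebra, whose action on the backgrounds leaves $\Theta$ invariant. If $X$ and $Y$ are two generators, invariance gives $X\Theta(Y)=-Y\Theta(X)=\Theta([X,Y])$. Hence $0=\delta\Theta(X,Y)=\Theta([X,Y])$. Every vector field is a finite sum of commutators: use a partition of unity and the identity
\[
2f\partial_1=[\chi\partial_1,x^1f\partial_1]-[\chi x^1\partial_1,f\partial_1],
\]
where $f$ and $\chi$ are supported in a chart and $\chi=1$ near the support of $f$. We conclude that
\begin{equation}\label{diff}
\Theta(X)=0\qquad\text{for every infinitesimal diffeomorphism.}
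\end{equation}

\section{The Weyl determinant in curved space}

\subsection{The choice of the partner}

Let $b'=(e',A')$ be regular, and denote its operators by a prime. We want the determinant of
\begin{equation}
Q=\tD'D .
\end{equation}
The principal symbol of $Q$ is not a scalar, and we must first find a spectral cut. Write $e=he'$ and $h=h_1+ih_2$, with $h_1,h_2$ real endomorphisms of $V$. Let $\cC(b')$ be the set of complex backgrounds, with arbitrary $A$, such that at each point of $M$
\begin{equation}\label{cone}
k\cdot h_1k>\|h_2\|\,|k|^2\qquad\text{for all real }k\ne0 .
\end{equation}
This set is open and convex, and it contains $b'$. It also contains a vielbein for \emph{every} Riemannian metric, because any metric is obtained from exactly one positive symmetric $h$ \cite{BG}.

Condition (\ref{cone}) makes the hermitian part of $h$ positive, so $e$ is invertible. Put $k=e'(\xi)$ and $\sigma(k)=\sigma_ak_a$. The principal symbol of $Q$ is $\ts(k)\sigma(hk)$, and the Weyl algebra gives
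\begin{equation}
\re\,\langle\psi,\ts(k)\sigma(hk)\psi\rangle\ \ge\ \big(k\cdot h_1k-|k|\,|h_2k|\big)|\psi|^2>0 .
\end{equation}
The principal symbol of $\Delta$ is the scalar $hk\cdot hk$, whose real part $|h_1k|^2-|h_2k|^2$ is positive by (\ref{cone}). Thus both operators are strongly elliptic on the whole of $\cC(b')$. Their determinants and logarithms are defined with a cut near the negative axis.

\subsection{The factorization formula}

Let $b_t=b'+t(b-b')$, with operators $D_t$ and $\Delta_t$. Using the Wodzicki residue we define
\begin{equation}\label{C}
C(b',b)=\int_0^1dt\,\Big\{\tfrac12\res\Big[D_t^{-1}\frac{dD_t}{dt}\big(\log(\tD'D_t)-\log\Delta_t\big)\Big]+L_{b_t}(b-b')\Big\}.
\end{equation}
The residue involves only finitely many terms of the symbols. So $D_t^{-1}$ can be any parametrix, and zero modes along the segment are harmless. The functional $C$ is local, and it is holomorphic in $b\in\cC(b')$.

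We will show that, when $b'$ and $b\in\cC(b')$ are regular and \emph{both} vary,
\begin{equation}\label{fact}
\boxed{\ \delta\log\big[\Det(\tD'D)\,e^{C(b',b)}\big]=\Theta(b)+\overline{\Theta(b')}\ }
\end{equation}

Consider the one-form $\beta=\Theta(b)+\overline{\Theta(b')}-\delta\log\Det Q$. From (\ref{var}) we have
\[
\delta\log\Det Q=\Tr^Q(D^{-1}\delta D)+\Tr^Q(\delta\tD'\,\tD'^{-1}).
\]
The two traces are those in $\theta(b)$ and $\overline{\theta(b')}$, with a different regulator. By (\ref{weight}),
\begin{equation}\label{beta}
\begin{split}
\beta={}&\tfrac12\res\big[D^{-1}\delta D\,(\log Q-\log\Delta)\big]+L(b)\\
&+\tfrac12\res\big[\delta\tD'\,\tD'^{-1}(\log Q-\log\Delta')\big]+\overline{L(b')} .
\end{split}
\end{equation}
This expression is local. It extends $\beta$ to all the pairs with $b'$ regular and $b$ real in $\cC(b')$.

The extension is closed. In fact $\delta\beta$, evaluated at $(b',b_t)$ on two fixed variations, is an analytic function of $t\in[0,1]$. For small $t$ the background $b_t$ is regular, and $\delta\beta=0$ by (\ref{closed}). So it vanishes also at $t=1$.

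The pull-back of $\beta$ to the diagonal $b=b'$ is $\Theta+\bar\Theta-\delta\log\Det\Delta$, which is zero by (\ref{closed}). The map $(b',b)\mapsto(b',b_t)$ contracts the set of pairs onto the diagonal. By the homotopy formula, $\beta$ is the differential of its integral along the segments. On a segment $\delta b'=0$, so this integral is (\ref{C}). Hence $\beta=\delta C$, and (\ref{fact}) is proved.

\subsection{The definition of the determinant}

We now fix a regular background $b_0$ and set
\begin{equation}\label{Z}
Z(b)=e^{-\Gamma(b)}=\frac{\Det(\tD_0D)}{\sqrt{\Det\Delta_0}}\;e^{C(b_0,b)},\qquad b\in\cC(b_0).
\end{equation}
It has the following properties.
\begin{enumerate}
\item $Z$ is holomorphic, and it vanishes exactly where $D$ has a zero mode.
\item $\delta\log Z=\Theta$ on regular backgrounds, so $\Gamma$ is an effective action. Moreover $|Z|^2=\Det D^\dagger D$ for all real $b$.
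\item Under infinitesimal frame rotations and gauge transformations, real or complex, $\delta\Gamma=2\pi i\int\omega^1_{2n}$. If $\Omega^0$ and $A^0$ are flat, $Z$ is invariant under infinitesimal diffeomorphisms.
\item Changing $b_0$, with $\Omega^0$ and $A^0$ fixed, multiplies $Z$ by a constant phase on the real backgrounds common to the two domains.
\end{enumerate}

Point 1 follows from Appendix A, since $\tD_0$ is invertible.

The first part of point 2 is (\ref{fact}) with $b'$ fixed. Next, $|Z|^2$ and $\Det\Delta$ agree at $b_0$, and near $b_0$ they have the same logarithmic derivative by (\ref{closed}). Both are analytic along the segment from $b_0$ to $b$, so they agree at $b$.

For real parameters and regular $b$, point 3 is (\ref{anom}) and (\ref{diff}). Multiplied by $Z$, these identities are holomorphic in $b$ and linear in the parameters. They hold on a real neighbourhood of $b_0$, and therefore on the convex set $\cC(b_0)$. In particular the variations $t_1(\lambda)$ and $t_2(\lambda)$ of $\Gamma$ under the rotations with parameters $\lambda$ and $i\lambda$ satisfy
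\begin{equation}\label{t12}
t_2(\lambda)=i\,t_1(\lambda).
\end{equation}
This is the relation that characterizes the consistent solution in \cite{G1}.

For point 4, the two functions have the same modulus, and the same logarithmic derivative near any regular point. The common domain is convex, so analyticity along segments extends their proportionality to all its real points.

\section{Consistent solution in terms of the vielbein alone}

The general covariance of (\ref{Z}) is not manifest: it belongs to the product of the determinant and the local factor. We now look, as in \cite{G1}, for operators that contain no reference background. From here on $M$ is parallelizable, $V$ is trivial, $\Omega^0=0$, and $e$ is a global frame of vector fields $e_a$. The spin structure is arbitrary.

\subsection{Natural operators}

A \emph{natural scalar} is a fixed function of finitely many derivatives of $e$ at a point, unchanged by coordinate transformations. Examples are the components of $\Omega$ in the frame and their derivatives along the $e_a$. Lorentz invariance is not required. A \emph{natural operator} is a differential operator
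\begin{equation}
P=\sum_{k\le q}p^{a_1\dots a_k}\,e_{a_1}\cdots e_{a_k},
\end{equation}
whose coefficients are square matrices of natural scalars. It acts on multiplets of functions, which may carry the signs of the spin structure. Since the frame turns tensors and spinors into such multiplets, this includes fields of any spin. We call $P$ \emph{admissible} if $q>0$ and it comes with a ray containing no eigenvalue of its principal symbol. A \emph{natural local one-form} is
\begin{equation}
\omega=\int_M\sqrt g\;f^{ab}\chi_{ab},\qquad\text{where}\quad\delta e_a=\chi_{ab}e_b ,
\end{equation}
and the $f^{ab}$ are natural scalars. The variation of the integral of a natural scalar is of this type. All the operators and counterterms used for pure gravity in \cite{G1} are natural.

In what follows $D$, $\Delta$, $\theta_1$ and $\Theta_1$ refer to a fermion without gauge field. Given a unitary representation $\rho$ of $SO(2n)$, we take $W$ trivial of rank $\dim\rho$, $A^0=0$ and $A=\rho(\Omega)$. This defines $D_\rho$, $\Delta_\rho$, $\theta_\rho$ and $\Theta_\rho$, which depend only on $e$.

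We apply (\ref{fact}) to the pair
\[
b'=(e,0),\qquad b=(e,\rho(\Omega)),
\]
for which $h=1$. The operator $\tD D_\rho$, with $\tD$ acting on $\dim\rho$ copies of the spinor, is natural and of Laplace type. The counterterm $C_\rho=C(b',b)$ is the integral of a natural scalar. Where $D$ and $D_\rho$ are invertible we find
\begin{equation}\label{rho}
\delta\big[\log\Det(\tD D_\rho)+C_\rho\big]=\Theta_\rho+(\dim\rho)\,\bar\Theta_1 .
\end{equation}
Subtracting the real part we obtain
\begin{equation}\label{Phi}
\begin{split}
\Phi_\rho&=\log\Det(\tD D_\rho)+C_\rho-\tfrac12\log\Det\Delta_\rho-\tfrac12(\dim\rho)\log\Det\Delta,\\
\delta\Phi_\rho&=i\im\big[\Theta_\rho-(\dim\rho)\,\Theta_1\big].
\end{split}
\end{equation}
For real frames $\Phi_\rho$ is imaginary, by point 2 of Sect.~3.3 with $b_0=b'$. A rotation of $e$ induces the gauge transformation $\rho(c)$ on $A$. By (\ref{anom}), the Lorentz variation of $-\Phi_\rho$ is therefore the consistent anomaly of the polynomial
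\begin{equation}
\big[\hat A\,(\ch\rho-\dim\rho)\big]_{2n+2}.
\end{equation}

\subsection{Consistent solution}

We need rational numbers $c_\rho$, almost all zero, such that
\begin{equation}\label{match}
\sum_\rho c_\rho\big[\hat A\,(\ch\rho-\dim\rho)\big]_{2n+2}=[\hat A]_{2n+2}.
\end{equation}
They exist for every $n$. Let $\pm x_j$ be the Chern roots of $V$, and put $y_j=e^{x_j}+e^{-x_j}-2$. Then $x_j^2$ is a power series in $y_j$ with rational coefficients, and
\begin{equation}
1-\hat A^{-1}=1-\prod_{j=1}^n\frac{\sinh(x_j/2)}{x_j/2}
\end{equation}
is a symmetric series in the $y_j$ without constant term. We discard the terms of form degree greater than $2n+2$. What remains is a rational polynomial in the elementary symmetric functions $\pi_i$ of the $y_j$. The identity
\begin{equation}
\sum_pt^p\ch\Lambda^pV=\prod_j\big[(1+t)^2+ty_j\big]=\sum_i\pi_i\,t^i(1+t)^{2n-2i}
\end{equation}
is a triangular system, which expresses each $\pi_i$ as an integer combination of the $\ch\Lambda^pV$. So our polynomial equals $\sum c_\rho\ch\rho$, where the $\rho$ are tensor products of exterior powers and $\sum c_\rho\dim\rho=0$. Multiplying by $\hat A$ gives $\hat A-1$ up to degree $2n+2$, and (\ref{match}) follows.

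We define
\begin{equation}\label{Gamma0}
\boxed{\ \Gamma_0[e]=-\tfrac12\log\Det\Delta-\sum_\rho c_\rho\,\Phi_\rho\ }
\end{equation}
near any real frame where $D$ and the $D_\rho$ are invertible. By construction:
\begin{enumerate}
\item $\Gamma_0$ is a finite sum of logarithms of determinants of natural operators, plus a natural local term. It is manifestly diffeomorphism invariant.
\item Its Lorentz variation is exactly the consistent anomaly of one Weyl fermion.
\item $|e^{-\Gamma_0}|^2=\Det D^\dagger D$ for real frames.
\item Each term is holomorphic in $e$, so that (\ref{t12}) holds.
\end{enumerate}
These are the conditions by which the determinant is selected in \cite{G1} for $d=2$. They are now satisfied for all $d=2n$. If $n$ is even, $[\hat A]_{2n+2}=0$ and one can take all the $c_\rho$ equal to zero.

\medskip\noindent
{\bf Example: $d=2$.} We can take $\rho=V$ and $c_V=-1/24$. In this dimension a twist by any real charge $q$ is also allowed, and
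\[
[\hat A\,e^{qx}]_4=\tfrac12\big(q^2-\tfrac1{12}\big)x^2 .
\]
The partner of \cite{G1} has its spin connection multiplied by $1-r$, which means $|q|=|r|/2$. The critical values $r=\pm\sqrt3/3$, found there by calculation, are thus the values for which the partner has no anomaly.

\medskip\noindent
{\bf Example: $d=6$.} A single representation is enough. In terms of Pontryagin forms, up to degree eight,
\[
\ch V=6+p_1+\tfrac1{12}(p_1^2-2p_2),\qquad \ch\Lambda^2V=15+4p_1+\tfrac13(p_1^2+p_2),
\]
\[
\hat A=1-\tfrac1{24}p_1+\tfrac1{5760}(7p_1^2-4p_2).
\]
For $\rho=\Lambda^2V\oplus3V$, of dimension $33$, we get
\begin{equation}\label{d6}
\big[\hat A\,(\ch\rho-33)\big]_8=\tfrac1{24}(7p_1^2-4p_2)=240\,[\hat A]_8 ,
\end{equation}
and so $\Gamma_0=-\frac12\log\Det\Delta-\frac1{240}\Phi_\rho$.

\section{The role of the net chirality}

The functionals $\Gamma$ and $\Gamma_0$ have the same anomaly and the same real part. It remains to decide whether $\Gamma_0$, or any other expression of its kind, is an effective action.

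We describe a multiplet by a finite combination $\nu=\sum\nu_\rho\,\rho$ of representations of $SO(2n)$, with real coefficients. Right-handed fields count negatively, since by (\ref{modulus}) their current $\bar\theta_\rho$ differs from $-\theta_\rho$ by the variation of a natural determinant. We put
\[
\theta_\nu=\sum\nu_\rho\,\theta_\rho,\qquad\dim\nu=\sum\nu_\rho\dim\rho ,
\]
and call $\dim\nu$ the \emph{net chirality}. We say that $\nu$ has a \emph{natural representation} if there are finitely many admissible natural operators $P_j$, complex numbers $\alpha_j$ and a natural local one-form $\omega$ such that
\begin{equation}\label{rep}
\theta_\nu=\sum_j\alpha_j\,\delta\log\Det{}'P_j+\omega .
\end{equation}
The prime omits the zero eigenvalues. The equation must hold on every closed parallelizable manifold, with any spin structure, along each path of real frames on which $D$ and the $D_\rho$ are invertible and the generalized null spaces of the $P_j$ have constant dimension. The $P_j$ may have any order, non-scalar symbols and mass terms, so Pauli--Villars fields are included. The form $\omega$ need not be exact.

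We will prove that
\begin{equation}\label{iff}
\boxed{\ \nu\text{ has a natural representation}\iff n\text{ is even, or }\dim\nu=0\ }
\end{equation}

\subsection{Existence}

We write
\[
\theta_\nu=\sum\nu_\rho\big[\theta_\rho-(\dim\rho)\theta_1\big]+(\dim\nu)\,\theta_1 .
\]
Equations (\ref{rho}) and (\ref{closed}) give
\[
\Theta_\rho-(\dim\rho)\Theta_1=\delta\log\Det(\tD D_\rho)-(\dim\rho)\,\delta\log\Det\Delta+\delta C_\rho .
\]
The differences $\Theta_\rho-\theta_\rho$ are natural and local. Hence each square bracket has the form (\ref{rep}), and this settles the case $\dim\nu=0$.

If $n$ is even, charge conjugation is a constant antilinear map which preserves the chirality and commutes with $D$ up to a sign. It commutes with $D^{-1}\delta D$ and with $\Delta$. So $\theta_1$ is real, and $\theta_1=\frac12\delta\log\Det\Delta$ by (\ref{modulus}).

For the converse we integrate (\ref{rep}) along a path whose end points are related by a diffeomorphism.

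\subsection{A family of backgrounds}

Take coordinates $(u_j,z_j,y)$, with $j=1,\dots,n-1$, and the Heisenberg frame
\begin{equation}
X_j=\partial_{u_j},\qquad Y_j=\partial_{z_j}+u_j\partial_y,\qquad\partial_y .
\end{equation}
For a positive integer $\ell$, let $N_\ell$ be the quotient by the transformations
\[
y\to y+1/\ell,\qquad z_j\to z_j+1,\qquad(u_j,y)\to(u_j+1,\,y+z_j),
\]
which preserve the frame. It is a closed manifold of volume $1/\ell$; for $n=1$ it is a circle. On $M_\ell=S^1\times N_\ell$, with $x\sim x+1$ on the first factor, we use the frames
\begin{equation}
e(t)=\big(e_0=\partial_x+t\,\partial_y,\ X_j,\ Y_j,\ \partial_y\big),\qquad0\le t\le1/\ell .
\end{equation}
Spinors are antiperiodic in $x$ and periodic on $N_\ell$. The family has two properties.
\begin{enumerate}
\item The map $y\to y+x/\ell$ is a diffeomorphism of $M_\ell$. It preserves the spin structure and takes $e(0)$ to $e(1/\ell)$.
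\item All the $e(t)$ are locally equivalent, through $y\to y+tx$, to one left-invariant frame on the product of $\mathbb R$ and the Heisenberg group. Hence every natural scalar is a constant, independent of $t$ and $\ell$.
\end{enumerate}
We denote the integral over the path by $\oint$. Since $\delta e_0=\partial_y\,\delta t$, the matrix $\chi_{ab}$ is constant too. The volume of $M_\ell$ and the length of the path are both $1/\ell$, so a natural local one-form has
\begin{equation}\label{per1}
\oint\omega=\frac{\kappa}{\ell^2},
\end{equation}
with $\kappa$ independent of $\ell$.

Natural operators commute with $\partial_y$. We decompose the fields into sectors with $\partial_y=ip$, where $p=2\pi\ell m$ and $m\in\mathbb Z$.

\subsection{The period of a determinant}

Let $P$ be natural and admissible. We show that for large $\ell$
\begin{equation}\label{per2}
\oint\delta\log\Det{}'P=0 .
\end{equation}

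In the sector $p=0$ the operator does not depend on $t$ or $\ell$. We rotate the ray slightly, which does not change the determinant, so that it meets no non-zero eigenvalue of this sector.

The fields on $M_\ell$ are the fields on $M_1$ with $p\in2\pi\ell\,\mathbb Z$. We can therefore make all estimates on the fixed manifold $M_1$, uniformly for $0\le t\le1$. By admissibility there is an $R$ such that no eigenvalue $\mu$ on the ray has $|\mu|>R$ (Appendix A). If $P\psi=\mu\psi$ with $|\mu|\le R$, and $\psi$ lies in the sector $p$, the elliptic estimate gives
\[
|p|\,\|\psi\|=\|\partial_y\psi\|\le c\,(\|P\psi\|+\|\psi\|)\le c\,(R+1)\|\psi\| .
\]
Hence, once $2\pi\ell>c(R+1)$, the sectors $p\neq0$ have no eigenvalue on the ray or at the origin.

For such $\ell$ the generalized null space is independent of $t$, and the same cut can be used along the whole path. So $-\zeta_P'(0)$ is a smooth branch of $\log\Det'P$. It depends only on the spectrum, which is the same at the two end points. This proves (\ref{per2}).

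\subsection{The period of the Weyl current}

The vector field $e_0$ is parallel, and the spin connection has constant components along $N_\ell$. Choose $\sigma_0=1$ and $\sigma_a=-i\gamma_a$ for $a=1,\dots,2n-1$, with hermitian $\gamma_a$. Then
\begin{equation}\label{H}
D_\rho=i(e_0+H),\qquad H=H_0+K,\qquad H_0=-i\sum_{a\ge1}\gamma_ae_a .
\end{equation}
Here $H$ is the self-adjoint twisted Dirac operator of $N_\ell$, and $K$ is a constant hermitian matrix independent of $\ell$. The operators $H$, $\partial_x$ and $\partial_y$ commute. On a common eigenvector,
\[
H=\lambda,\qquad e_0=i\epsilon,\qquad\epsilon=k+tp,\qquad k\in2\pi(\mathbb Z+\tfrac12),\qquad\Delta_\rho=\lambda^2+\epsilon^2 .
\]
For $p=0$ we have $\epsilon\ne0$. For $p\neq0$ we have $|\lambda|\ge|p|-\|K\|$ (Appendix B). So $D_\rho$ is invertible along the path when $\ell$ is large, and the same is true of $D$.

Since $D_\rho^{-1}\partial_tD_\rho=(e_0+H)^{-1}\partial_y$, for large $\re s$ we have
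\begin{equation}
\Tr\big(D_\rho^{-1}\partial_tD_\rho\,\Delta_\rho^{-s}\big)=\sum_{m\ne0}\sum_{\lambda,k}\frac{ip\,(\lambda-i\epsilon)}{(\lambda^2+\epsilon^2)^{s+1}} .
\end{equation}
As $t$ goes from $0$ to $1/\ell$ and $k$ takes all its values, $\epsilon$ covers the real line $|m|$ times. Hence $\sum_k\int dt=(2\pi\ell)^{-1}\int_{\mathbb R}d\epsilon$. The term odd in $\epsilon$ drops out, and
\begin{equation}\label{int}
\int_0^{1/\ell}dt\,\Tr\big(D_\rho^{-1}\partial_tD_\rho\,\Delta_\rho^{-s}\big)=i\,\frac{\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s+1)}\;\eta(2s),
\end{equation}
where in this formula $\Gamma$ is Euler's function, and
\begin{equation}\label{eta}
\eta(s)=\sum_{m\ne0}m\sum_\lambda\sgn(\lambda)\,|\lambda|^{-s}.
\end{equation}
The meromorphic continuation in $s$ is smooth in $t$, so we may take the finite part at $s=0$ under the integral. In Appendix B we show that $\eta$ is regular at $s=0$ and compute its value. For odd $n$ the result gives
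\begin{equation}\label{per3}
\oint\theta_\rho=i\pi\,\eta(0)=2\pi i\,\varepsilon\,(\dim\rho)\,\zeta_R(-n)\,\ell^{\,n-1}+\frac{\kappa_\rho}{\ell^2}.
\end{equation}
Here $\zeta_R$ is Riemann's function, $\varepsilon=\pm1$ depends only on $n$, and $\kappa_\rho$ is independent of $\ell$. For $n=1$ the first term is the familiar modular phase $2\pi/12$ of a complex Weyl fermion.

Now suppose that $n$ is odd and that (\ref{rep}) holds. Integrating it along the path and using (\ref{per1}), (\ref{per2}) and (\ref{per3}), we find
\[
(\dim\nu)\,\zeta_R(-n)\,\ell^{\,n-1}=O(\ell^{-2})\qquad\text{as }\ell\to\infty .
\]
Since $\zeta_R(-n)=-B_{n+1}/(n+1)$ is not zero for odd $n$, we must have $\dim\nu=0$. The proof of (\ref{iff}) is complete.

\subsection{Consequences}

For $d=4k$ the functional $-\frac12\log\Det\Delta$ is an effective action of a single Weyl fermion. For $d=4k+2$ no natural expression is. In particular $\Gamma-\Gamma_0$ is then a non-local imaginary functional, although it is invariant under infinitesimal rotations and diffeomorphisms.

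This applies also to $d=2$, and it does not conflict with the calculation of \cite{G1}. That calculation is made in global isothermal coordinates and is normalized to the flat Laplacian. It gives the dependence on the conformal factor and on the angle of the frame. What natural determinants miss is the dependence of the phase on the modulus of the torus.

The criterion (\ref{iff}) is independent of the anomaly. In $d=6$, by (\ref{d6}), a left-handed $\Lambda^2V\oplus3V$ together with $33$ right-handed singlets is anomalous, and it has a natural representation. With $273$ right-handed singlets the local anomaly cancels, but the net chirality is $-240$ and no natural representation exists.

\section{Conclusions}

The Weyl determinant in curved space has a $\zeta$-function definition in every even dimension, for non-trivial bundles and for complexified fields. It is given by (\ref{Z}), with the local term (\ref{C}). If only the anomaly and the modulus are prescribed, the vielbein alone is sufficient, and (\ref{Gamma0}) solves the problem in all dimensions. For the effective action itself the vielbein is sufficient exactly in the cases (\ref{iff}). The obstruction has a simple origin: under a shear of the background the phase of a chiral determinant winds, while the logarithm of a determinant with a spectral cut returns to its initial value.

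Our results concern closed manifolds. The local term (\ref{C}) is given as a finite dimensional integral of symbols and is in general not polynomial in the vielbein; we have not reduced it to a closed tensorial form. The obstruction is proved for finite products of determinants of differential operators on space-time. It does not apply to infinite products or to constructions in one more dimension.

\appendix

\section{The variation of the determinant}

We collect the results of \cite{See,KV,CDP} used in the text. Let $Q$ be an elliptic differential operator of positive order on a closed manifold, with a ray that contains no eigenvalue of its principal symbol. Then the spectrum is discrete. It has no points of large modulus in a small sector around the ray, uniformly in compact families. After a small rotation the ray can be used as a cut to define $Q^{-s}$ and $\log Q$. For invertible $Q$ one sets
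\[
\zeta_Q(s)=\Tr Q^{-s},\qquad\Det Q=e^{-\zeta_Q'(0)} .
\]
The determinant does not change when the cut crosses finitely many eigenvalues. It is smooth in smooth families and holomorphic in holomorphic ones. Separating the finitely many small eigenvalues with a Riesz projection shows that it extends, with the same regularity, by the value zero to non-invertible $Q$.

For a classical pseudodifferential operator $X$, the function $\Tr(XQ^{-s})$ is meromorphic with at most a simple pole at $s=0$. Its finite part $\Tr^QX$ is unchanged when $X$ and $Q$ are conjugated by the same invertible elliptic operator. The variation of the determinant is
\begin{equation}\label{var}
\delta\log\Det Q=\Tr^Q(Q^{-1}\delta Q)=\Tr^Q(\delta Q\,Q^{-1}).
\end{equation}
For two regulators of order two,
\begin{equation}\label{weight}
\Tr^{Q_1}X-\Tr^{Q_2}X=\tfrac12\res\big[X(\log Q_2-\log Q_1)\big].
\end{equation}
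The difference of the logarithms is a classical operator. The residue is
\[
\res X=(2\pi)^{-d}\int_Mdx\int_{|\xi|=1}d\xi\;\tr X_{-d}(x,\xi),
\]
where $X_{-d}$ is the term of degree $-d$ in the symbol. Each term in the symbol of $\log Q$ is a contour integral of a term of the resolvent parametrix. It depends locally and holomorphically on the coefficients of $Q$.

Finally, if $Q$ is invertible and of Laplace type and $w$ is a matrix function,
\begin{equation}\label{heat}
\Tr^Qw=(4\pi)^{-n}\int_M\sqrt g\,\tr\big[w\,H_n(Q)\big],
\end{equation}
where $H_n(Q)$ is the $n$-th heat-kernel coefficient.

\section{The spectral asymmetry}

We compute (\ref{eta}), first for $K=0$. Let $\gamma_*$ be the matrix that multiplies $\partial_y$ in (\ref{H}). In the sector $p=2\pi\ell m$,
\begin{equation}
H_0=B+p\,\gamma_*,\qquad B\gamma_*+\gamma_*B=0 .
\end{equation}
Here $B$ is the Dirac operator of the torus $T^{2n-2}$, coupled to $\dim\rho$ copies of a line bundle with curvature $ip\sum du_j\wedge dz_j$. The matrix $\gamma_*$ is, up to a sign, its chirality. It follows that $H_0^2=B^2+p^2$, which gives the bound $|\lambda|\ge|p|-\|K\|$ used in Sect.~5.4.

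On the orthogonal complement of $\ker B$, the unitary operator $i\gamma_*B|B|^{-1}$ anticommutes with $H_0$. This part of the spectrum is symmetric and does not contribute. On $\ker B$ the eigenvalues are $\pm p$, according to the chirality. By the index theorem the difference of their multiplicities is $\varepsilon(\dim\rho)(\ell m)^{n-1}$, where the sign $\varepsilon$ depends only on $n$. For odd $n$ we obtain
\begin{equation}\label{eta0}
\begin{split}
\eta(s)\big|_{K=0}&=\varepsilon(\dim\rho)\sum_{m\ne0}|m|\,(\ell m)^{n-1}\,|2\pi\ell m|^{-s}\\
&=2\varepsilon(\dim\rho)\,\ell^{\,n-1}(2\pi\ell)^{-s}\,\zeta_R(s-n).
\end{split}
\end{equation}

To restore $K$ we use the variation argument of \cite{APS}. Let $H_\tau=H_0+\tau K$ with $0\le\tau\le1$, and $J=-i\partial_y/(2\pi\ell)$. The operator $J$ commutes with $H_\tau$ and with $K$, and it vanishes in the sector $p=0$. If $2\pi\ell>\|K\|$, the $H_\tau$ have a uniform gap in the other sectors. Taking traces over these sectors, $\eta_\tau(s)=\Tr(JH_\tau|H_\tau|^{-s-1})$ satisfies
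\begin{equation}
\frac{\partial\eta_\tau}{\partial\tau}=-s\Tr\big(JK|H_\tau|^{-s-1}\big)=-\frac{s}{\Gamma(\frac{s+1}2)}\int_0^\infty du\;u^{\frac{s-1}2}\,\Tr\big(JKe^{-uH_\tau^2}\big).
\end{equation}
The heat trace decays exponentially for $u\to\infty$. It is also the trace over all the sectors, so for $u\to0$ it has an expansion in powers of $u^{1/2}$ with local coefficients. Let $a_\tau$ be the coefficient of $u^{-1/2}$. Then the right-hand side is regular at $s=0$, with value $-2a_\tau/\sqrt\pi$.

The operators $H_\tau$ and $K\partial_y$ lift to left-invariant operators on the Heisenberg group which do not depend on $\ell$. Their local densities are therefore constants independent of $\ell$. The volume of $N_\ell$ gives one factor $1/\ell$ and the normalization of $J$ gives another, so $a_\tau$ is proportional to $\ell^{-2}$. Integrating in $\tau$ and using (\ref{eta0}), we find that $\eta$ is regular at $s=0$ and that
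\begin{equation}
\eta(0)=2\varepsilon(\dim\rho)\,\zeta_R(-n)\,\ell^{\,n-1}+\frac{\rm const}{\ell^2},
\end{equation}
which is the value used in (\ref{per3}).

\end{document}
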